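\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Quadrics and sums of squares]{Quadrics through generic linear
spaces and vanishing sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert function in degree 2 of a generic union of linear spaces in
$\PP^n$ was determined by Carlini, Catalisano and Geramita. We give a
short proof of their theorem by linear algebra. The idea is to write a
dependence among the conditions imposed on quadrics as a vanishing sum of
squares, and then to perturb a longest such sum.
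\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda\subset\PP^n$ be a {\em configuration of linear spaces}, that
is, a union of finitely many linear subspaces of complex projective
space. A basic interpolation problem asks for the Hilbert function
$HF(\Lambda,d)$ when the components are generic of prescribed dimensions.

For large $d$ the answer follows from the regularity bound of Derksen and
Sidman \cite{DS} and from Derksen's formula for the Hilbert polynomial
\cite{Derksen}, recently reproved by Conca and Tsakiris \cite{CT}. Unions
of lines were treated in every degree by Hartshorne and Hirschowitz
\cite{HH}. For components of arbitrary dimensions the first nontrivial
degree is $d=2$, and it was settled by Carlini, Catalisano and Geramita
\cite[Theorem 4.3]{CCG}. Here we give a simpler proof of that theorem in
its entirety (see Theorems \ref{disjoint} and \ref{intersecting}).

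The difficult part is to show that generic {\em disjoint} spaces impose
the expected number of conditions on quadrics. The proof in \cite{CCG},
which is the only one we know of, sorts the quadrics by rank. For each
rank it computes the dimension of an incidence correspondence from the
dimensions of the Fano varieties of a quadric. It then establishes the
resulting inequalities by four separate inductions, according to the
parity of the rank and the size of the largest component.

We look at the dependences among the conditions instead of the quadrics.
A dependence is an identity $\sum u_k^2=0$, where the vectors $u_k$ lie
in the cones over the components. Moving these vectors gives
\begin{equation}\label{basic}
\sum (u_k+\eps z_k)^2=2\eps\sum u_kz_k+\eps^2\sum z_k^2 .
\end{equation}
Suppose that $\Lambda$ lies on a quadric. Choosing the $z_k$ so as to
kill the first term on the right, we find that the number of the $u_k$ is
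twice the dimension of their span $W$. Choosing them so as to kill the
second term, we find that any dependence modulo $W$ can be used to
lengthen the identity. For a longest identity, a comparison of dimensions
then shows that $W$ is the whole space, which leaves no room for a
quadric. No Fano varieties, incidence correspondences or inductions occur
in this argument. Besides linear algebra, it uses only the semicontinuity
of rank and the irreducibility of Grassmannians.

Some of the ingredients have a history. The use of first order
perturbations at a generic point is familiar from Terracini's lemma. The
equality $E=E^\perp$ in the proof of Lemma \ref{key} is the classical
condition of self-association, studied by Castelnuovo and Coble (see
\cite{EP}). The comparison of $W$ with the quotient by $W$ was suggested
by Schofield's work on general representations of quivers
\cite{Schofield}. No result from these sources is needed. The passage from
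intersecting to disjoint spaces by projection is taken from
\cite[Section 4]{CCG}. Our only change there is to project from one
intersection at a time, which makes it easy to check genericity and to
derive the formulas.

Section 2 fixes notation and draws the consequences of \eqref{basic}.
Disjoint spaces are treated in Section 3 and intersecting spaces in
Section 4. Section 5 restates the result in terms of decompositions of
quadratic forms.

\section{Notation and preliminary results}

Let $V$ be a complex vector space of dimension $N=n+1$, and let
$\PP^n=\PP(V)$ be its space of lines. A configuration with {\em weight
vector} $(m_1,\dots,m_s)$, where $0\le m_i<n$, is a union
$\Lambda=\PP(U_1)\cup\dots\cup\PP(U_s)$, with $U_i\subset V$ a subspace
of dimension $d_i=m_i+1$. If $I_\Lambda$ is its ideal, then
$HF(\Lambda,2)=\binom{n+2}{2}-\dim(I_\Lambda)_2$.

Put $T(x)=x(x+1)/2$. For subspaces $A,B\subset V$, let
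$AB\subset\Sym^2V$ be the span of the products of a vector of $A$ and a
vector of $B$, and let $A^2=AA$. Thus $\dim A^2=T(\dim A)$, and $AV$ is
the kernel of the surjection $V^2\to(V/A)^2$. By diagonalization, every
element of $A^2$ is a sum of squares of linearly independent vectors of
$A$.

A quadratic form on $V$ is a linear functional on $V^2$, and it vanishes
on $A$ exactly when the functional kills $A^2$. Writing
$U=(U_1,\dots,U_s)$, we therefore have
\[
\dim(I_\Lambda)_2=\codim M(U),\quad\text{where}\quad
M(U)=U_1^2+\dots+U_s^2\subset V^2 .
\]

For arbitrary nonnegative integers $d_1,\dots,d_s$ we define
\begin{align*}
h=h(N;d_1,\dots,d_s)&=\min\{\codim M(U):\dim U_i\le d_i
\text{ for all } i\},\\
\chi=\chi(N;d_1,\dots,d_s)&=T(N)-\sum_i T(d_i).
\end{align*}
Clearly $h\ge\max\{\chi,0\}$, and $h=0$ if some $d_i\ge N$. Let
$\mathcal D$ be the product of Grassmannians parameterizing the tuples
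with $\dim U_i=\min\{d_i,N\}$. Enlarging the $U_i$ can only enlarge
$M(U)$, so the minimum $h$ is attained in $\mathcal D$. By
semicontinuity it is attained on a dense Zariski open subset. Thus $h$ is
the value of $\dim(I_\Lambda)_2$ for a generic configuration.

A {\em relation} of length $\ell\ge1$ on $U$ is an identity
\[
u_1^2+\dots+u_\ell^2=0
\]
in $V^2$, together with a division of the list $u_1,\dots,u_\ell$ into
$s$ possibly empty blocks, the $i$-th block consisting of linearly
independent vectors of $U_i$. If the sum $U_1^2+\dots+U_s^2$ is not
direct, then diagonalization produces a relation on $U$.

Given a relation, let $W_i$ be the span of the $i$-th block, and set
\[
W=\sum_i W_i,\qquad w_i=\dim W_i,\qquad w=\dim W .
\]
Note that $\ell=\sum w_i$. We also choose complements $C_i$, so that
$U_i=W_i\oplus C_i$. Any vectors $z_1,\dots,z_\ell\in V$ define a {\em
perturbation} $U(\eps)$, $\eps\in\CC$, of $U=U(0)$: the space $U_i(\eps)$
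is spanned by $C_i$ and by the vectors $u_k+\eps z_k$ with $u_k$ in the
$i$-th block. The left side of \eqref{basic} belongs to $M(U(\eps))$.

\begin{lem}\label{limit}
Suppose that $\codim M(U)=h$. If $f\in V^2$ lies in $M(U(\eps))$ for
every $\eps\ne0$, then $f\in M(U)$.
\end{lem}

\begin{proof}
The space $M(U(\eps))+\CC f$ is spanned by finitely many vectors that
depend polynomially on $\eps$. Hence, for small $\eps\neq0$,
\[
\dim\bigl(M(U)+\CC f\bigr)\le\dim\bigl(M(U(\eps))+\CC f\bigr)
=\dim M(U(\eps)).
\]
The last number is at most $\dim M(U)$, by the definition of $h$.
\end{proof}

\begin{lem}\label{key}
Suppose that $\codim M(U)=h>0$. Then every relation on $U$ has the
following properties.
\begin{enumerate}
\item[(a)] $\ell=2w$.
\item[(b)] For each $f\in WV$ there are $z_1,\dots,z_\ell\in V$ such that
$\sum(u_k+\eps z_k)^2=\eps f$ for all $\eps$.
\item[(c)] $WV\subset M(U)$.
\end{enumerate}
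\end{lem}

\begin{proof}
Give $\CC^\ell$ the bilinear form $\alpha\cdot\beta=\sum\alpha_k\beta_k$.
Let $E$ be the kernel of the surjection $\pi:\CC^\ell\to W$,
$\alpha\mapsto\sum\alpha_ku_k$.

(a) Let $\alpha\in E$ and $z\in V$. With $z_k=\alpha_kz$, formula
\eqref{basic} reads
\[
\sum(u_k+\eps\alpha_kz)^2=\eps^2(\alpha\cdot\alpha)\,z^2 .
\]
If $\alpha\cdot\alpha\ne0$, Lemma \ref{limit} gives $z^2\in M(U)$ for
every $z\in V$, contrary to $h>0$. So $\alpha\cdot\alpha=0$ for all
$\alpha\in E$, and $E\subset E^\perp$ by polarization.

The space $E^\perp$ is the image of the transpose of $\pi$, so it
consists of the vectors $(\xi(u_1),\dots,\xi(u_\ell))$ with
$\xi\in V^*$. The relation gives $\sum\xi(u_k)^2=0$, so polarization also
yields $E^\perp\subset E^{\perp\perp}=E$. Thus $E=E^\perp$, and taking
dimensions we get $\ell-w=w$.

(b) Let $F=\overline E$ be the complex conjugate of $E$. It has dimension
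$w$, and the bilinear form vanishes on it. If $\alpha\in E\cap F$, then
$\alpha$ and $\bar\alpha$ both lie in $E$, so $\alpha\cdot\bar\alpha=0$
and $\alpha=0$. Hence $\pi$ maps a basis $\beta^1,\dots,\beta^w$ of $F$
to a basis of $W$, and we can write $f=2\sum_p\pi(\beta^p)\,y_p$ with
$y_p\in V$. Put $z_k=\sum_p\beta^p_k\,y_p$. Then
\[
2\sum_k u_kz_k=f,\qquad
\sum_k z_k^2=\sum_{p,q}(\beta^p\cdot\beta^q)\,y_py_q=0,
\]
and \eqref{basic} gives the assertion.

(c) This follows from (b) and Lemma \ref{limit}.
\end{proof}

\section{Disjoint spaces}

In this section the dimensions are small enough for generic components
not to meet. We show that if such a configuration lies on a quadric, then
its components impose independent conditions.

\begin{prop}\label{direct}
Let $d_1,\dots,d_s\le N$ satisfy $d_i+d_j\le N$ for $i\ne j$. If $h>0$,
then the sum $U_1^2+\dots+U_s^2$ is direct for generic $U\in\mathcal D$.
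\end{prop}

\begin{proof}
Let $\Omega\subset\mathcal D$ be the dense open set on which
$\codim M(U)=h$ and $U_i\cap U_j=0$ for $i\neq j$. Suppose that some
member of $\Omega$ carries a relation. Lengths are bounded by $\sum d_i$,
so we may choose $U\in\Omega$ and a relation on $U$ whose length is
greatest among all relations on all members of $\Omega$. Put
$c=\dim V/W$ and $c_i=\dim C_i$.

\medskip\noindent{\it Claim:} If $g_i\in C_i^2$ and $\sum g_i\in WV$,
then every $g_i$ is zero.

\medskip\noindent{\it Proof of Claim:} Lemma \ref{key}(b), applied to
$f=-\sum g_i$, gives a perturbation for which
\[
\sum_k(u_k+\eps z_k)^2+\sum_i\eps g_i=0 .
\]
Fix $\eps\ne0$ so small that $U(\eps)\in\Omega$. Write $\eps g_i$ as a sum
of squares of independent vectors of $C_i$, and append these vectors to
the perturbed $i$-th block. The enlarged block is independent, because
$\dim U_i(\eps)=w_i+c_i$. We obtain a relation on $U(\eps)$, and it is
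longer than the chosen one unless all the $g_i$ vanish. This proves the
Claim.

\medskip
We deduce three inequalities:
\begin{equation}\label{three}
\sum_i T(c_i)\le T(c),\qquad c_i+c_j\le c\ \ (i\ne j),\qquad
wc\le\sum_i w_ic_i .
\end{equation}
The first holds because, by the Claim, $\bigoplus C_i^2$ injects into
$(V/W)^2$. For the second, let $x\in C_i$ and $y\in C_j$ satisfy
$x+y\in W$. Then $x^2-y^2\in WV$, so $x=y=0$ by the Claim. Thus
$C_i\oplus C_j$ injects into $V/W$. For the third, Lemma \ref{key}(c)
gives
\[
WV\subset M(U)\subset W^2+\sum_i W_iC_i+\sum_i C_i^2 .
\]
When an element of $WV$ is decomposed in this way, the sum of its terms
in the spaces $C_i^2$ lies in $WV$, so it vanishes by the Claim. Hence
the spaces $W_iC_i$ span $WV/W^2$, which has dimension $wc$.

Next, $\sum w_i=2w>0$ by Lemma \ref{key}(a), and $w_i+w_j\le w$ for
$i\neq j$ because $W_i\cap W_j=0$. Three or fewer of the $w_i$ add up to
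at most $3w/2$. So at least four of them are positive, and consequently
each $w_i$ is less than $w$.

Put $\delta_i=2c_i-c$. The last two inequalities in \eqref{three} say
that $\delta_i+\delta_j\le0$ for $i\ne j$ and that
$\sum w_i\delta_i\ge0$. If some $\delta_j$ were positive, we would have
\[
\sum_i w_i\delta_i\le w_j\delta_j-(2w-w_j)\delta_j=2(w_j-w)\delta_j<0 .
\]
So all $\delta_i\le0$, and then $\delta_i=0$ whenever $w_i>0$. Thus
$c_i=c/2$ for at least four indices, and the first inequality in
\eqref{three} gives
\[
T(c)\ge4\,T(c/2)=T(c)+c/2 .
\]
Therefore $c=0$, that is, $W=V$. Now Lemma \ref{key}(c) gives
$M(U)=V^2$, which contradicts $h>0$. So no member of $\Omega$ carries a
relation.
\end{proof}

\begin{thm}\label{disjoint}
If $d_1,\dots,d_s\le N$ and $d_i+d_j\le N$ for $i\ne j$, then
$h=\max\{\chi,0\}$. In particular, let $\Lambda\subset\PP^n$ be a generic
configuration with weight vector $(m_1,\dots,m_s)$, where
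$m_1\ge\dots\ge m_s\ge0$. If $s=1$ or $m_1+m_2<n$, then
\[
\dim(I_\Lambda)_2=\max\left\{\binom{n+2}{2}
-\sum_{i=1}^s\binom{m_i+2}{2},\,0\right\}.
\]
\end{thm}

\begin{proof}
We always have $h\ge\max\{\chi,0\}$. By Proposition \ref{direct}, either
$h=0$ or $h=\chi$.
\end{proof}

\begin{rem}\label{four}
As in \cite[Remark 3.3]{CCG}, we note that $\chi(2e;e,e,e,e)=-e$, so that
$h(2e;e,e,e,e)=0$. Hence $h(2e;d_1,\dots,d_s)=0$ whenever four of the
$d_i$ are at least $e$.
\end{rem}

\section{Intersecting spaces}

If two components span $\PP^n$, then every quadric containing both is
singular along their intersection, and we may project from it. The next
lemma records the effect of this projection.

\begin{lem}\label{project}
Let $i\neq j$, let $d_i,d_j<N$, and suppose that $a=d_i+d_j-N>0$.
Subtracting $a$ from each of $N$, $d_i$ and $d_j$ leaves $h$ unchanged and
increases $\chi$ by $T(a)$.
\end{lem}

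\begin{proof}
We may take $(i,j)=(1,2)$. The pairs of subspaces of dimensions $d_1,d_2$
that span $V$ form a single $GL(V)$-orbit, which is open and dense. So in
computing $h$ we may fix any such pair $(U_1,U_2)$ and minimize over the
remaining subspaces.

The space $K=U_1\cap U_2$ has dimension $a$, and
$KV=KU_1+KU_2\subset M(U)$. If $U'$ denotes the image of $U$ in $V/K$, it
follows that
\[
V^2/M(U)\simeq(V/K)^2/M(U') .
\]
The fixed subspaces $U_1',U_2'$ have dimensions $d_1-a,d_2-a$ and span
$V/K$. For $k\ge3$, as $U_k$ runs through the subspaces of $V$ of
dimension at most $d_k$, its image runs through all subspaces of $V/K$ of
dimension at most $d_k$. Taking minima, and applying the first paragraph
to both $V$ and $V/K$, we see that $h$ is unchanged.

Finally, put $x=d_1-a$ and $y=d_2-a$, so that $N=x+y+a$. Since
$T(p+q)=T(p)+T(q)+pq$, the number $T(N)-T(d_1)-T(d_2)$ equals $xy-T(a)$
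before the subtraction and $xy$ after it.
\end{proof}

\begin{thm}\label{intersecting}
Let $\Lambda\subset\PP^n$ be a generic configuration with weight vector
$(m_1,\dots,m_s)$, where $n>m_1\ge\dots\ge m_s\ge0$ and $m_1+m_2\ge n$.
Set
\[
\tau=\max\{i: m_1+m_i\ge n\},\qquad v=\sum_{i=2}^\tau(m_1+m_i-n+1),
\]
and recall that $\chi=\binom{n+2}{2}-\sum_{i=1}^s\binom{m_i+2}{2}$.
\begin{enumerate}
\item[(i)] If $v\ge m_1+1$, then $\dim(I_\Lambda)_2=0$.
\item[(ii)] Suppose that $2m_1-n+2\le v\le m_1$. Then $\tau\ge3$, and:
\begin{enumerate}
\item[(a)] if $\tau\ge4$, then $\dim(I_\Lambda)_2=0$;
\item[(b)] if $\tau=3$, $s\ge4$ and $2n\le m_1+m_2+m_3+m_4+2$, then
$\dim(I_\Lambda)_2=0$;
\item[(c)] if $\tau=3$, and either $s=3$ or $2n\ge m_1+m_2+m_3+m_4+2$,
then
\[
\dim(I_\Lambda)_2=\max\left\{\chi+
\sum_{1\le i<j\le3}\binom{m_i+m_j-n+2}{2},\,0\right\}.
\]
\end{enumerate}
\item[(iii)] If $v\le2m_1-n+1$, then
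\[
\dim(I_\Lambda)_2=\max\left\{\chi+
\sum_{i=2}^\tau\binom{m_1+m_i-n+2}{2},\,0\right\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put
\[
b=N-d_1>0,\qquad e=d_1-v,\qquad a_{ij}=d_i+d_j-N .
\]
Then $T(a_{ij})=\binom{m_i+m_j-n+2}{2}$ whenever $a_{ij}>0$, and
$v=a_{12}+\dots+a_{1\tau}$. For $i\ge2$ we have $d_i=b+a_{1i}$, and
$a_{1i}>0$ exactly when $i\le\tau$. Cases (i), (ii) and (iii) are the
cases $e\le0$, $0<e<b$ and $e\ge b$, respectively.

We try to apply Lemma \ref{project} to the pairs $(1,2),\dots,(1,\tau)$ in
turn. Suppose that the first entry is $x>0$ when we reach the pair
$(1,i)$. The ambient dimension is then $x+b$. If $a_{1i}\ge x$, then $d_i$
is at least the ambient dimension, so $h=0$. Otherwise the lemma applies
with $a=a_{1i}$. It replaces $x$ by $x-a_{1i}>0$ and $d_i$ by $b$.

If $e\le0$, the first alternative must occur at some step, which proves
(i). If $e>0$, it never occurs, and we arrive at
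\begin{equation}\label{first}
(e+b;\ e,\underbrace{b,\dots,b}_{\tau-1},d_{\tau+1},\dots,d_s),
\qquad d_i\le b\ \text{ for } i>\tau .
\end{equation}
Here $h$ is unchanged and $\chi$ has increased by
$\sum_{i=2}^\tau T(a_{1i})$. If $e\ge b$, Theorem \ref{disjoint} applies
to \eqref{first} and gives (iii).

Now let $0<e<b$. Then $\tau\ge3$, since $\tau=2$ would give
$e=d_1-d_2+b\ge b$. We apply Lemma \ref{project} to the second and third
entries of \eqref{first}, with $a=b-e$, and obtain
\begin{equation}\label{second}
(2e;\ e,e,e,\min\{d_4,b\},\dots,\min\{d_s,b\}).
\end{equation}
If $s\ge4$ and $d_4\ge e$, then $h=0$ by Remark \ref{four}. This proves
(a), where $d_4>b>e$. If $\tau=3$, then
\[
e=2N-d_1-d_2-d_3,\qquad b-e=a_{23},
\]
and for $s\geq4$ we have $d_4-e=m_1+m_2+m_3+m_4+2-2n$. So the hypothesis
of (b) is $d_4\ge e$, and (b) follows as well. In case (c) we have $s=3$
or $d_4\le e$, so Theorem \ref{disjoint} applies to \eqref{second}. The
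total increase of $\chi$ is $T(a_{12})+T(a_{13})+T(a_{23})$, which gives
the stated formula.
\end{proof}

Theorems \ref{disjoint} and \ref{intersecting} cover all weight vectors.
Together they give \cite[Theorem 4.3]{CCG}, and so they determine
$HF(\Lambda,2)$ for every generic configuration of linear spaces.

\section{An application: decomposition of quadratic forms}

In our notation, the application given in \cite[Section 5]{CCG} can be
read off directly. Let $V$ be the space of linear forms in
$y_0,\dots,y_n$, and let $U_i$ be spanned by $l_{i,0},\dots,l_{i,m_i}$.
Then $U_i^2$ consists of the quadratic forms in these linear forms, and
the definition of $M(U)$ gives the following statement.

\begin{cor}
For generic linear forms $l_{i,j}$, the sums
\[
f_1(l_{1,0},\dots,l_{1,m_1})+\dots+f_s(l_{s,0},\dots,l_{s,m_s}),
\]
where the $f_i$ are quadratic forms, make up a subspace of
$\CC[y_0,\dots,y_n]_2$ whose codimension is the number computed in
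Theorems \ref{disjoint} and \ref{intersecting}. Every quadratic form is
such a sum if and only if that number is zero. \qed
\end{cor}

\end{document}
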